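\documentclass{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Flat free boundaries for the $p(x)$-Laplacian: a direct proof]{A direct proof of the regularity of flat free boundaries for the $p(x)$-Laplacian with right hand side}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ferrari and Lederman that flat free boundaries of viscosity solutions to the inhomogeneous one-phase problem for the $p(x)$-Laplacian are $C^{1,\alpha}$. Flatness is improved by a single comparison with two barriers, which are built from Poisson integrals. No Harnack inequality at the free boundary, compactness argument or viscosity theory for the linearized problem is needed.
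\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec1}

This paper is concerned with nonnegative solutions of the one-phase problem
\begin{equation}\label{fb}
\begin{cases}
\Delta_{p(x)}u:=\dv\big(|\nabla u|^{p(x)-2}\nabla u\big)=f & \text{in } \Omega^+(u):=\{x\in\Omega: u(x)>0\},\\
|\nabla u|=g & \text{on } F(u):=\partial\Omega^+(u)\cap\Omega,
\end{cases}
\end{equation}
in a bounded domain $\Omega\subset\R^n$, $n\ge2$. Throughout, $f\in L^\infty(\Omega)$, $0\le g\in C^{0,\beta}(\Omega)$ with $0<\beta\le 1$, and $p$ is a Lipschitz function with
$$1<p_{\min}\le p(x)\le p_{\max}<\infty.$$
A constant is called \emph{universal} if it depends only on $n$, $p_{\min}$ and $p_{\max}$.

For $p\equiv2$ and $f\equiv0$, the regularity of flat free boundaries goes back to Alt and Caffarelli \cite{AC} for weak solutions, and to Caffarelli \cite{C1,C2} for viscosity solutions. Lederman and Wolanski \cite{LW} extended the first approach to \eqref{fb}. For viscosity solutions of linear problems with a right hand side, De Silva \cite{D} introduced a method, inspired by Savin \cite{S}, that rests on a Harnack inequality valid up to the free boundary and on compactness. Leit\~ao and Ricarte \cite{LR} adapted it to constant $p\ge2$, and Ferrari and Lederman \cite{FL} to \eqref{fb}. The argument of \cite{FL} is the one described in the recent survey \cite{FJL}, and we know of no other for viscosity solutions of \eqref{fb}.

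Our purpose is to give a simpler proof of \cite[Theorem 1.1]{FL}, which we state in the following form (see Definition \ref{defsol} for the notion of solution).

\begin{thm}[Flatness implies $C^{1,\alpha}$]\label{main}
There is a universal $\bar\ep>0$ with the following property. Let $u$ be a viscosity solution to \eqref{fb} in $B_1$, with $0\in F(u)$ and $g(0)=1$. Suppose that, for some $0<\ep\le\bar\ep$,
\begin{equation}\label{hyp1}
(x_n-\ep)^+\le u(x)\le(x_n+\ep)^+\quad\text{in }B_1,
\end{equation}
\begin{equation}\label{hyp2}
\|\nabla p\|_{L^\infty(B_1)}\le\ep,\qquad \|f\|_{L^\infty(B_1)}\le\ep,\qquad [g]_{C^{0,\beta}(B_1)}\le\ep .
\end{equation}
Then $F(u)\cap B_{1/2}$ is a $C^{1,\alpha}$ hypersurface, where $\alpha=\min\{\beta,1/2\}$. Its inner unit normal $\nu$ satisfies
$$\|\nu-e_n\|_{C^{0,\alpha}(F(u)\cap B_{1/2})}\le C\ep,\qquad C=C(n,p_{\min},p_{\max},\beta).$$
\end{thm}

In \cite{FL} it is also assumed that $p\in C^1$ and that $f$ is continuous. The exponent $\alpha$ is called universal there, but the iteration in \cite{FL} uses a ratio chosen in terms of $\beta$, so $\beta$ has to be regarded as fixed. This is unavoidable: we show in the Appendix that $\alpha$ cannot exceed $\beta$.

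Let us describe the proof. As in \cite{D}, we show that the function $w=(u-x_n)/\ep$ is close to a solution of the Neumann problem
\begin{equation}\label{neumann}
\mathcal Lh:=\Delta h+(p(0)-2)\partial_{nn}h=0\ \text{ in }\{x_n>0\},\qquad \partial_nh=0\ \text{ on }\{x_n=0\}.
\end{equation}
In \cite{D,LR,FL} the main effort goes into controlling the oscillation of $w$ near the free boundary. Our observation is that this control is not needed. Consider an ellipsoid $E$ centered at $0$, which is a ball in the coordinates where $\mathcal L$ is the Laplacian. On $\partial E\cap\{x_n\ge\delta\}$ the function $w$ is Lipschitz, by interior estimates. On the band $\partial E\cap\{|x_n|\le\delta\}$ we replace $w$ by its trivial bounds $1$ and $-1$. After an even reflection, the Poisson integrals of these two sets of data solve \eqref{neumann}. Up to small corrections, they trap $w$ by the comparison principle. Since the band has harmonic measure $O(\delta)$, they differ by $O(\delta)$ near the origin. Flatness then improves by Taylor's formula.

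Besides the Poisson formula, we quote only two interior estimates: the $C^{1,\kappa}$ estimate of Fan \cite{Fa}, which is used in \cite{FL} as well, and the linear Schauder estimate. The following steps of \cite{FL} are no longer required:
\begin{itemize}
\item the proof that weak solutions are viscosity solutions and $W^{2,n}$ solutions;
\item the radial barriers, and the Harnack inequality at the free boundary, which relies on those of Wolanski \cite{Wo} and of Krylov and Safonov;
\item the compactness argument, and the regularity theory of \cite{MS} for viscosity solutions of \eqref{neumann}.
\end{itemize}

Several ingredients are borrowed. The formulation of the improvement of flatness, its iteration, and the role of \eqref{neumann} come from \cite{D}. The use of interior gradient estimates to reach a uniformly elliptic equation is in \cite{LR,FL}. Lemma \ref{comparison} combines the definition of solution with the usual monotonicity argument, as in \cite{JLM,JLP}. Comparison with a quadratically perturbed solution of a model equation is a familiar device in approximation lemmas, see \cite{CC}. The fact that a thin part of the boundary has little influence on a bounded harmonic function is classical.

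The plan is as follows. Section \ref{sec2} contains the definitions, the quoted estimates and some facts on Poisson integrals. In Section \ref{sec3} we prove the comparison principle and the interior bound for $w$. Section \ref{sec4} is devoted to the improvement of flatness, and Section \ref{sec5} to the proof of Theorem \ref{main}. The Appendix contains the example mentioned above.

\section{Basic definitions, notation and preliminaries}\label{sec2}

\noindent{\it Notation.} We write $x=(x',x_n)$, $t^+=\max\{t,0\}$, and $B_\rho(y)$ for the open ball of center $y$ and radius $\rho$, with $B_\rho=B_\rho(0)$. Unless stated otherwise, $C$ denotes a universal constant. We set
$$a(x,\xi)=|\xi|^{p(x)-2}\xi .$$
This field is monotone in $\xi$, being the gradient of a convex function. If $\varphi\in C^2$ and $\nabla\varphi\neq0$, then $a(x,\nabla\varphi)$ is locally Lipschitz and, almost everywhere,
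\begin{equation}\label{nondiv}
\Delta_{p(x)}\varphi=|\nabla\varphi|^{p-2}\Big(\Delta\varphi+(p-2)\frac{D^2\varphi\,\nabla\varphi\cdot\nabla\varphi}{|\nabla\varphi|^2}+\nabla p\cdot\nabla\varphi\,\log|\nabla\varphi|\Big).
\end{equation}
A \emph{weak solution} to $\Delta_{p(x)}u=f$ in an open set $G$ is a function $u\in W^{1,1}_{\rm loc}(G)$ such that $|u|^{p(x)}+|\nabla u|^{p(x)}\in L^1_{\rm loc}(G)$ and
$$-\int_G a(x,\nabla u)\cdot\nabla\zeta\,dx=\int_G f\zeta\,dx\qquad\text{for all }\zeta\in C_0^\infty(G).$$

\begin{defn}\label{defsol}
A nonnegative $u\in C(\Omega)$ is a \emph{viscosity solution} to \eqref{fb} if:
\begin{enumerate}
\item $u$ is a weak solution to $\Delta_{p(x)}u=f$ in $\Omega^+(u)$;
\item whenever $\varphi$ is $C^2$ near $x_0\in F(u)$, $\varphi(x_0)=0$, $\nabla\varphi(x_0)\ne0$, and $\varphi^+\le u$ (resp. $\varphi^+\ge u$) near $x_0$, we have $|\nabla\varphi(x_0)|\le g(x_0)$ (resp. $|\nabla\varphi(x_0)|\ge g(x_0)$).
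\end{enumerate}
\end{defn}

After multiplication by a cutoff, our test functions are admissible in \cite[Definition 2.2]{FL}. Hence every solution in the sense of \cite{FL} is a solution in our sense.

The two results we quote are the following.

\begin{thm}[{\cite[Theorem 1.1]{Fa}}]\label{fan}
Let $u$ be a weak solution to $\Delta_{p(x)}u=f$ in a neighborhood of $\overline{B_\rho(y)}$, with $|u|,|f|,|\nabla p|\le\Lambda$. There are $\kappa\in(0,1)$ and $M>0$, depending only on $n,p_{\min},p_{\max},\Lambda$ and $\rho$, such that $\|u\|_{C^{1,\kappa}(B_{\rho/2}(y))}\le M$.
\end{thm}

\begin{thm}[{\cite[Theorem 8.32]{GT}}]\label{schauder}
Let $w\in C^{1,\kappa}(B_\rho(y))$ be a weak solution to $\dv(A(x)\nabla w)=b$, where $A\ge\Lambda^{-1}I$ and $\|A\|_{C^{0,\kappa}(B_\rho(y))}\le\Lambda$. Then
$$|\nabla w(y)|\le C(n,\kappa,\Lambda,\rho)\big(\|w\|_{L^\infty(B_\rho(y))}+\|b\|_{L^\infty(B_\rho(y))}\big).$$
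\end{thm}

We now turn to the linear operator. For $p_0\in[p_{\min},p_{\max}]$ put
$$\mathcal L=\Delta+(p_0-2)\partial_{nn},\qquad Ty=\frac{(y',\sqrt{p_0-1}\,y_n)}{2\sqrt{p_{\max}}},\qquad E=T(B_1).$$
Then $\mathcal Lh=0$ if and only if $h\circ T$ is harmonic. Moreover $\|T\|<1/2$, so that $\overline E\subset B_{1/2}$, and
$$B_{r_0}\subset T(B_{1/2}),\qquad r_0:=\frac{\min\{1,\sqrt{p_{\min}-1}\}}{4\sqrt{p_{\max}}}<\frac14 .$$
For $\psi\in C(\partial E)$, let $\mathcal P\psi$ be the function in $E$ such that $(\mathcal P\psi)\circ T$ is the Poisson integral of $\psi\circ T$ in $B_1$. It solves $\mathcal Lh=0$, and it is even in $x_n$ if $\psi$ is.

\begin{lem}\label{poisson}
Let $\psi:\partial E\to[-1,1]$ be $\ell$-Lipschitz, let $h=\mathcal P\psi$ and $0<\lambda<1$.
\begin{itemize}
\item[(a)] $\|h\|_{C^2(B_{r_0})}\le C$ and $\|h\|_{C^2(\lambda\overline E)}\le C(n,p_{\min},p_{\max},\lambda)$.
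\item[(b)] $|h(\lambda x)-\psi(x)|\le\ell\sqrt{1-\lambda}$ for $x\in\partial E$.
\item[(c)] If $\psi=0$ outside $\{|x_n|\le2\delta\}$, then $|h|\le C\delta$ in $B_{r_0}$.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) is the interior estimate for harmonic functions. For (b), write $x=Ty$ and let $\omega$ be the harmonic measure of $B_1$ with pole $\lambda y$. It is a probability measure on $\partial B_1$ with barycenter $\lambda y$, so
$$\int|z-y|^2\,d\omega(z)=\int(2-2z\cdot y)\,d\omega(z)=2(1-\lambda).$$
As $\psi\circ T$ is $\frac\ell2$-Lipschitz, (b) follows from the Cauchy--Schwarz inequality. For (c), note that $\psi\circ T$ is supported in a band $\partial B_1\cap\{|y_n|\le C\delta\}$, whose area is at most $C\delta$, and that the Poisson kernel is bounded for poles in $B_{1/2}$.
\end{proof}

\section{Auxiliary results}\label{sec3}

We begin with the comparison principle.

\begin{lem}\label{comparison}
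Let $u$ be a viscosity solution to \eqref{fb} in $\Omega$ and let $D\subset\subset\Omega$ be open. Let $\varphi$ be $C^2$ near $\overline D$, with $\nabla\varphi\ne0$ in $\overline D$.
\begin{itemize}
\item[(i)] Assume $\Delta_{p(x)}\varphi>f$ a.e. in $D$ and $|\nabla\varphi|>g$ on $F(u)\cap D$. If $\varphi\le u$ on $\partial D$, then $\varphi\le u$ in $D$.
\item[(ii)] Assume $\Delta_{p(x)}\varphi<f$ a.e. in $D$ and $|\nabla\varphi|<g$ on $F(u)\cap D$. If $u\le\varphi$ on $\partial D\cap\overline{\Omega^+(u)}$, then $u\le\varphi$ in $D\cap\overline{\Omega^+(u)}$.
\end{itemize}
\end{lem}

\begin{proof}
Let $G=D\cap\Omega^+(u)$. By Theorem \ref{fan}, $u\in C^1(G)$, so Lipschitz functions with compact support in $G$ are admissible in the weak formulation.

(i) Suppose that $\mu:=\max_{\overline D}(\varphi-u)>0$. A maximum point lies in $D$. It is not interior to $\{u=0\}$, because $\nabla\varphi\ne0$. It is not on $F(u)$ either, because there $\varphi-\mu$ would violate Definition \ref{defsol}(2). Thus all maximum points lie in $G$. Consequently, for $t<\mu$ close to $\mu$, the function $\zeta=(\varphi-u-t)^+\not\equiv0$ has compact support in $G$. By the monotonicity of $a$,
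$$0<\int_G(\Delta_{p(x)}\varphi-f)\zeta\,dx=-\int_{G\cap\{\zeta>0\}}\big(a(x,\nabla\varphi)-a(x,\nabla u)\big)\cdot(\nabla\varphi-\nabla u)\,dx\le0,$$
which is absurd.

(ii) Suppose that the maximum $\mu$ of $u-\varphi$ over $\overline D\cap\overline{\Omega^+(u)}$ is positive. Then $u\le(\varphi+\mu)^+$ in all of $D$, so Definition \ref{defsol}(2) excludes maximum points on $F(u)\cap D$. Again all maximum points lie in $G$. We conclude as before, with $\zeta=(u-\varphi-t)^+$ in $G$.
\end{proof}

The equation is not invariant under multiplication of $u$ by a constant, and $g$ need not equal $1$ at other free boundary points. We therefore allow a slope $m\in[1/2,2]$. In the rest of this section and in the next one, $u$ is a viscosity solution to \eqref{fb} in $B_1$ such that
\begin{equation}\label{flat}
m(x_n-\ep)^+\le u(x)\le m(x_n+\ep)^+\quad\text{in }B_1,\qquad 0\in F(u),
\end{equation}
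\begin{equation}\label{small}
\|f\|_{L^\infty(B_1)},\ \|\nabla p\|_{L^\infty(B_1)},\ \|g-m\|_{L^\infty(B_1)}\le\eta\ep,\qquad 0<\ep\le\eta\le1 .
\end{equation}
We define $w$ in the whole of $B_1$ by
$$u=m(x_n+\ep w).$$
From \eqref{flat} we get
\begin{equation}\label{wbounds}
|w|\le1\ \text{ in }\{x_n\ge-\ep\},\qquad w\ge1\ \text{ in }\{x_n\le-\ep\},
\end{equation}
as well as $\overline{\Omega^+(u)}\subset\{x_n\ge-\ep\}$ and $F(u)\subset\{|x_n|\le\ep\}$.

\begin{lem}\label{interior}
Let $0<\delta<1/2$. There are $\ep_\delta\in(0,\delta/4]$ and $C_\delta$, depending only on $\delta,n,p_{\min},p_{\max}$, such that \eqref{flat}, \eqref{small} and $\ep\le\ep_\delta$ imply
$$|\nabla w|\le C_\delta\quad\text{in }\overline B_{1/2}\cap\{x_n\ge\delta\}.$$
\end{lem}

\begin{proof}
The constants in this proof may depend on $\delta$. Fix $y\in\overline B_{1/2}$ with $y_n\ge\delta$. If $\ep\le\delta/4$, then $0<u\le4$ near $\overline{B_{\delta/2}(y)}$, and Theorem \ref{fan} gives $\|u\|_{C^{1,\kappa}(B_{\delta/4}(y))}\le M$. Since $|u-mx_n|\le2\ep$ in this ball, Taylor's formula yields
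$$|\nabla u-me_n|\le\frac{4\ep}{t}+Mt^\kappa\quad\text{in }B:=B_{\delta/8}(y),\qquad\text{for }0<t<\delta/8 .$$
Choosing first $t$ and then $\ep_\delta$ small, we obtain $|\nabla u-me_n|\le1/4$ in $B$.

In the range $1/4\le|\xi|\le9/4$, the matrix
$$D_\xi a=|\xi|^{p-2}\Big(I+(p-2)\frac{\xi\otimes\xi}{|\xi|^2}\Big)$$
is uniformly positive definite and smooth in $(p,\xi)$. Hence
$$A(x):=\int_0^1D_\xi a\big(x,me_n+s(\nabla u(x)-me_n)\big)\,ds$$
is uniformly elliptic, and bounded in $C^{0,\kappa}(B)$ independently of $\ep$. Taking the divergence in $m\ep A\nabla w=a(x,\nabla u)-m^{p(x)-1}e_n$, we find
$$\dv(A\nabla w)=\frac{f-m^{p(x)-1}(\log m)\,\partial_np}{m\ep}\quad\text{weakly in }B.$$
The right hand side is universally bounded by \eqref{small}, and $|w|\le1$ in $B$. Theorem \ref{schauder} now bounds $|\nabla w(y)|$.
\end{proof}

\section{Improvement of flatness}\label{sec4}

The following lemma is the core of the proof.

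\begin{lem}[Improvement of flatness]\label{improve}
There is a universal $C_0$ with the following property. For each $0<r\le r_0$ there is $\eta\in(0,1]$, depending only on $r,n,p_{\min},p_{\max}$, such that \eqref{flat} and \eqref{small} imply
\begin{equation}\label{improved}
m(x\cdot\nu-C_0\ep r^2)^+\le u(x)\le m(x\cdot\nu+C_0\ep r^2)^+\quad\text{in }B_r,
\end{equation}
for some unit vector $\nu$ with $|\nu-e_n|\le C_0\ep$.
\end{lem}

\begin{proof}
Let $\mathcal L$, $E$ and $\mathcal P$ be those of Section \ref{sec2} for $p_0=p(0)$. Set $\delta=r^2$ and take $\eta\le\ep_\delta$, so that $\ep\le\delta/4$. We write $C_r$ for constants depending only on $r,n,p_{\min},p_{\max}$. There are four steps.

\smallskip

{\it Step 1: Boundary data.} In $\overline B_{1/2}$ define
$$\chi(x)=\min\big\{1,(2-|x_n|/\delta)^+\big\},\qquad \psi_\pm(x)=(1-\chi(x))\,w(x',|x_n|)\pm\chi(x).$$
The functions $\psi_\pm$ are even in $x_n$, take values in $[-1,1]$, and equal $\pm1$ in $\{|x_n|\le\delta\}$. By Lemma \ref{interior} they are Lipschitz with constant $\ell=C_\delta+2/\delta$. We claim that
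\begin{equation}\label{data}
\psi_-\le w\ \text{ on }\partial E,\qquad w\le\psi_+\ \text{ on }\partial E\cap\overline{\Omega^+(u)}.
\end{equation}
This follows from \eqref{wbounds}. Where $x_n\ge-\ep$, we have $|w|\le1$, and $\psi_\pm(x)$ is a convex combination of $w(x)$ and $\pm1$. Where $x_n<-\ep$, we have $w\ge1\ge\psi_-$, and there are no points of $\overline{\Omega^+(u)}$.

\smallskip

{\it Step 2: Barriers.} Let $\lambda=1-(\delta/\ell)^2$ and set
$$h_\pm(x)=(\mathcal P\psi_\pm)(\lambda x),\qquad v_\pm(x)=h_\pm(x)\pm\delta(2-x_n-x_n^2).$$
These functions are smooth near $\overline E$, and $\|v_\pm\|_{C^2(\overline E)}\le C_r$ by Lemma \ref{poisson}(a). Since $\mathcal Lh_\pm=0$ and $h_\pm$ are even in $x_n$,
\begin{equation}\label{strict}
\mathcal Lv_\pm=\mp2(p_0-1)\delta\ \text{ in }E,\qquad \partial_nv_\pm=\mp\delta\ \text{ on }E\cap\{x_n=0\}.
\end{equation}
By Lemma \ref{poisson}(b), $|h_\pm-\psi_\pm|\le\delta$ on $\partial E$. As $1\le2-x_n-x_n^2\le3$ in $B_{1/2}$, we deduce that
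\begin{equation}\label{order}
v_-\le\psi_-\quad\text{and}\quad\psi_+\le v_+\quad\text{on }\partial E.
\end{equation}
Finally, $\psi_+-\psi_-=2\chi$, so Lemma \ref{poisson}(c) gives $|h_+-h_-|\le C\delta$ in $B_{r_0}$. Therefore
\begin{equation}\label{close}
|v_\pm-h_-|\le Cr^2\quad\text{in }B_{r_0},
\end{equation}
with $C$ universal.

\smallskip

{\it Step 3: Comparison.} Let $\varphi_\pm=m(x_n+\ep v_\pm)$, and denote by $O(\eta)$ any quantity bounded by $C_r\eta$. Recall that $\ep\le\eta$. For $\eta$ small we have, in $\overline E$,
$$\frac14\le|\nabla\varphi_\pm|\le4,\qquad\frac{\nabla\varphi_\pm}{|\nabla\varphi_\pm|}=e_n+O(\eta),\qquad D^2\varphi_\pm=m\ep D^2v_\pm .$$
By \eqref{small}, $p=p_0+O(\eta)$, while $f$, $\nabla p$ and $g-m$ are $\ep\,O(\eta)$. Thus \eqref{nondiv} and \eqref{strict} give
$$\Delta_{p(x)}\varphi_\pm-f=m\ep|\nabla\varphi_\pm|^{p(x)-2}\big(\mp2(p_0-1)\delta+O(\eta)\big)\quad\text{a.e. in }E.$$
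On $F(u)\cap E$ we have $|x_n|\le\ep$, hence $\partial_nv_\pm=\mp\delta+O(\eta)$ by \eqref{strict}. It follows that
$$|\nabla\varphi_\pm|-g=m|e_n+\ep\nabla v_\pm|-g=m\ep\big(\mp\delta+O(\eta)\big)\quad\text{on }F(u)\cap E.$$
We now fix $\eta$, depending only on $r,n,p_{\min},p_{\max}$, so small that in both formulas the term containing $\delta$ determines the sign. In view of \eqref{data} and \eqref{order}, Lemma \ref{comparison} applies with $D=E$: part (i) to $\varphi_-$ and part (ii) to $\varphi_+$. We obtain
\begin{equation}\label{trap}
v_-\le w\ \text{ in }E,\qquad w\le v_+\ \text{ in }E\cap\overline{\Omega^+(u)}.
\end{equation}

\smallskip

{\it Step 4: Conclusion.} Since $0\in F(u)$ and $w(0)=0$, \eqref{close} and \eqref{trap} give $|h_-(0)|\le Cr^2$. Let $\xi=\nabla h_-(0)$. Then $\xi_n=0$ by symmetry. By Lemma \ref{poisson}(a), $\|h_-\|_{C^2(B_{r_0})}\le C$ with $C$ universal. Hence $|\xi|\le C$, and Taylor's formula together with \eqref{close} gives
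$$|v_\pm(x)-\xi\cdot x|\le Cr^2\quad\text{in }B_r.$$
Because $u\ge0$, and $u=0$ outside $\Omega^+(u)$, \eqref{trap} implies
$$m\big(x\cdot(e_n+\ep\xi)-C\ep r^2\big)^+\le u(x)\le m\big(x\cdot(e_n+\ep\xi)+C\ep r^2\big)^+\quad\text{in }B_r.$$
Let $\nu=(e_n+\ep\xi)/|e_n+\ep\xi|$. As $\xi\perp e_n$ and $\ep\le r$,
$$|\nu-(e_n+\ep\xi)|=\sqrt{1+\ep^2|\xi|^2}-1\le C\ep^2\le C\ep r.$$
This yields \eqref{improved} and $|\nu-e_n|\le C_0\ep$.
\end{proof}

\section{Regularity of the free boundary}\label{sec5}

It remains to iterate Lemma \ref{improve}. The argument is standard, and we include the details.

\begin{proof}[\bf Proof of Theorem \ref{main}]
Fix a universal $r\le r_0$ with $C_0r\le r^{1/2}$. Let $\eta$ be given by Lemma \ref{improve} for this $r$, and set $\bar\ep=\eta^2/12$.

\smallskip

{\it Step 1: Expansion at free boundary points.} Let $z\in F(u)\cap B_{1/2}$ and $m=g(z)$. By \eqref{hyp1} and \eqref{hyp2}, $|z_n|\le\ep$ and $|m-1|\le\ep$. Hence $m\in[1/2,2]$ and
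\begin{equation}\label{start}
m(x_n-6\ep)^+\le u(z+x)\le m(x_n+6\ep)^+\quad\text{for }|x|<1/2 .
\end{equation}
For $k\ge0$ put
$$\rho_k=\frac{r^k}2,\qquad \ep_k=\frac{12\ep}{\eta}\,r^{k\alpha}\le\eta,\qquad u_k(x)=\frac{u(z+\rho_kx)}{\rho_k}.$$
Then $u_k$ solves \eqref{fb} in $B_1$ with data
$$p_k(x)=p(z+\rho_kx),\qquad f_k(x)=\rho_kf(z+\rho_kx),\qquad g_k(x)=g(z+\rho_kx).$$
By \eqref{hyp2}, each of $|f_k|$, $|\nabla p_k|$ and $|g_k-m|$ is at most $\ep\rho_k^\beta\le\eta\ep_k$. So \eqref{small} holds at every step.

We claim that there are unit vectors $\nu_k$, with $\nu_0=e_n$ and $|\nu_{k+1}-\nu_k|\le C_0\ep_k$, such that
\begin{equation}\label{stepk}
m(x\cdot\nu_k-\ep_k)^+\le u_k(x)\le m(x\cdot\nu_k+\ep_k)^+\quad\text{in }B_1.
\end{equation}
For $k=0$ this follows from \eqref{start}. To pass from $k$ to $k+1$, apply Lemma \ref{improve} to $u_k$ after a rotation, and note that $C_0r\ep_k\le r^\alpha\ep_k=\ep_{k+1}$.

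The vectors $\nu_k$ converge to a unit vector $\nu(z)$, and $|\nu(z)-\nu_k|\le C_0\ep_k/(1-r^\alpha)$. Using \eqref{stepk} at the scale for which $\rho_{k+1}\le|x|<\rho_k$, we get $|\nu(z)-e_n|\le K$ and
\begin{equation}\label{expansion}
m\big(x\cdot\nu(z)-K|x|^{1+\alpha}\big)^+\le u(z+x)\le m\big(x\cdot\nu(z)+K|x|^{1+\alpha}\big)^+
\end{equation}
for $|x|<1/2$, where $K=C(n,p_{\min},p_{\max},\beta)\,\ep$.

\smallskip

{\it Step 2: H\"older continuity of $\nu$.} Let $z,\tilde z\in F(u)\cap B_{1/2}$ and $d=|z-\tilde z|$. We show that
\begin{equation}\label{holder}
|\nu(z)-\nu(\tilde z)|\le10Kd^\alpha .
\end{equation}
If $d\ge1/4$, this follows from $|\nu-e_n|\le K$. Let $0<d<1/4$. Since $u(z)=0$ and $z$ is a limit of points where $u>0$, \eqref{expansion} at $\tilde z$ gives
\begin{equation}\label{tangent}
|(z-\tilde z)\cdot\nu(\tilde z)|\le Kd^{1+\alpha}.
\end{equation}
Write $\nu(z)-\nu(\tilde z)=2se$ with $s\ge0$ and $|e|=1$. We may assume $s>Kd^\alpha$. Then $e\cdot\nu(z)=s=-e\cdot\nu(\tilde z)$, and the lower bound in \eqref{expansion} at $z$ shows that $u(z+de)>0$. The upper bound at $\tilde z$ and \eqref{tangent} then force
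$$0<(z+de-\tilde z)\cdot\nu(\tilde z)+K(2d)^{1+\alpha}\le5Kd^{1+\alpha}-sd .$$
This proves \eqref{holder}.

\smallskip

{\it Step 3: The free boundary is locally a graph.} Fix $z\in F(u)\cap B_{1/2}$ and choose coordinates in which $z=0$ and $\nu(z)=e_n$. Let $Q=\{|x'|<\tau,\ |x_n|<\tau\}$ with $\tau$ small. By \eqref{expansion}, $u>0$ in $Q\cap\{x_n>\tau/2\}$ and $u=0$ in $Q\cap\{x_n<-\tau/2\}$. So every vertical segment crossing $Q$ meets $F(u)\cap Q$. By \eqref{holder} and \eqref{tangent}, any two points $x,y\in F(u)\cap Q$ satisfy
$$|x_n-y_n|\le|(x-y)\cdot\nu(y)|+|\nu(y)-e_n|\,|x-y|\le\tfrac12|x-y|.$$
Hence $F(u)\cap Q$ is the graph of a Lipschitz function $\phi$ on $\{|x'|<\tau\}$. By \eqref{tangent}, $\phi$ is differentiable, with $\nabla\phi(x')=-\nu'(x)/\nu_n(x)$ at $x=(x',\phi(x'))$. By \eqref{holder}, $\nabla\phi\in C^{0,\alpha}$. Thus $F(u)\cap B_{1/2}$ is a $C^{1,\alpha}$ hypersurface with inner normal $\nu$. The estimate for $\nu$ follows from \eqref{holder} and $|\nu-e_n|\le K$.
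\end{proof}

\begin{rem}
(a) The number $1/2$ in the definition of $\alpha$ can be replaced by any $\alpha_0<1$. It suffices to choose $r$ with $C_0r\le r^{\alpha_0}$, and then $\bar\ep$ depends also on $\alpha_0$.

(b) In the original coordinates, \eqref{hyp1} and \eqref{tangent} give
$$|z_n-\tilde z_n|\le\max\{2K,8\ep\}\,|z-\tilde z|\quad\text{for all }z,\tilde z\in F(u)\cap B_{1/2}.$$
So, if $\ep$ is small in terms of $\beta$ as well, $F(u)\cap B_{1/2}$ is a single graph in the direction $e_n$.
\end{rem}

\appendix

\section{The exponent cannot exceed $\beta$}

The following example is not used in the proof. Let $n=2$, $p\equiv2$, $f\equiv0$ and $0<\beta<1$. For small $t>0$ set
$$U(x)=x_2+t\operatorname{Re}\,(x_2+ix_1)^{1+\beta},\qquad u=U^+,$$
with the principal branch of the power. Since $|U-x_2|\le t|x|^{1+\beta}$, the set $\{U\ge0\}\cap B_1$ lies in the sector $S=\{x_2\ge-|x_1|\}\cap B_1$. The function $U$ is harmonic in the interior of $S$, and $\|\nabla U-e_2\|_{C^{0,\beta}(S)}\le C(\beta)t$. Let $g$ be an extension of $|\nabla U|$ from $S$ to $B_1$ with the same H\"older seminorm. Then $u$ is a classical, hence viscosity, solution to \eqref{fb}, and it satisfies the hypotheses of Theorem \ref{main} when $t$ is small. Near the origin its free boundary is the curve
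$$x_2=t\big(\sin(\beta\pi/2)+o(1)\big)|x_1|^{1+\beta},$$
which is not $C^{1,\alpha}$ for any $\alpha>\beta$.

\begin{thebibliography}{999}

\bibitem[AC]{AC} H. W. Alt, L. A. Caffarelli, {\it Existence and regularity for a minimum problem with free boundary}, J. Reine Angew. Math. 325 (1981) 105--144.

\bibitem[C1]{C1} L. A. Caffarelli, {\it A Harnack inequality approach to the regularity of free boundaries. Part I: Lipschitz free boundaries are $C^{1,\alpha}$}, Rev. Mat. Iberoamericana 3 (1987) 139--162.

\bibitem[C2]{C2} L. A. Caffarelli, {\it A Harnack inequality approach to the regularity of free boundaries. Part II: Flat free boundaries are Lipschitz}, Comm. Pure Appl. Math. 42 (1989) 55--78.

\bibitem[CC]{CC} L. A. Caffarelli, X. Cabr\'e, {\it Fully Nonlinear Elliptic Equations}, Amer. Math. Soc. Colloq. Publ. 43, Providence, RI, 1995.

\bibitem[D]{D} D. De Silva, {\it Free boundary regularity for a problem with right hand side}, Interfaces Free Bound. 13 (2011) 223--238.

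\bibitem[Fa]{Fa} X. Fan, {\it Global $C^{1,\alpha}$ regularity for variable exponent elliptic equations in divergence form}, J. Differential Equations 235 (2007) 397--417.

\bibitem[FJL]{FJL} F. Ferrari, M. Jacob, C. Lederman, {\it Two-phase free boundary problems for operators with nonstandard growth}, arXiv:2603.15000 (2026).

\bibitem[FL]{FL} F. Ferrari, C. Lederman, {\it Regularity of flat free boundaries for a $p(x)$-Laplacian problem with right hand side}, Nonlinear Anal. 212 (2021).

\bibitem[GT]{GT} D. Gilbarg, N. S. Trudinger, {\it Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer-Verlag, Berlin, 1983.

\bibitem[JLM]{JLM} P. Juutinen, P. Lindqvist, J. Manfredi, {\it On the equivalence of viscosity solutions and weak solutions for a quasi-linear equation}, SIAM J. Math. Anal. 33 (2001) 699--717.

\bibitem[JLP]{JLP} P. Juutinen, T. Lukkari, M. Parviainen, {\it Equivalence of viscosity and weak solutions for the $p(x)$-Laplacian}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 27 (2010) 1471--1487.

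\bibitem[LW]{LW} C. Lederman, N. Wolanski, {\it Weak solutions and regularity of the interface in an inhomogeneous free boundary problem for the $p(x)$-Laplacian}, Interfaces Free Bound. 19 (2017) 201--241.

\bibitem[LR]{LR} R. Leit\~ao, G. C. Ricarte, {\it Free boundary regularity for a degenerate problem with right hand side}, Interfaces Free Bound. 20 (2018) 577--595.

\bibitem[MS]{MS} E. Milakis, L. Silvestre, {\it Regularity for fully nonlinear elliptic equations with Neumann boundary data}, Comm. Partial Differential Equations 31 (2006) 1227--1252.

\bibitem[S]{S} O. Savin, {\it Small perturbation solutions for elliptic equations}, Comm. Partial Differential Equations 32 (2007) 557--578.

\bibitem[Wo]{Wo} N. Wolanski, {\it Local bounds, Harnack inequality and H\"older continuity for divergence type elliptic equations with non-standard growth}, Rev. Un. Mat. Argentina 56 (2015) 73--105.

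\end{thebibliography}
\end{document}
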